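\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{1}(X)}
\newcommand{\HH}{\mathcal{H}_{N}}
\newcommand{\F}{\mathcal{F}_{N,\beta}}
\newcommand{\EN}{\bar{E}_{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp non-asymptotic large deviations]{Sharp non-asymptotic large deviations for Gibbs measures with quasi-superharmonic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman proved a large deviation principle for the Gibbs measures of symmetric quasi-superharmonic Hamiltonians on a compact Riemannian manifold, assuming convergence at zero temperature. We prove a version for a fixed number $N$ of particles, which needs no convergence assumption and is uniform in the inverse temperature $\beta\in]0,\infty]$. In dimension $d$ the error is of order $N^{-1/2}$ if $d\leq3$, $N^{-1/2}\log N$ if $d=4$ and $(\log N/N)^{2/d}$ if $d\geq5$. These orders, logarithms included, are optimal on every manifold and for every such $\beta$. We also determine the negative temperatures to which the estimate extends, give necessary and sufficient conditions for a limiting large deviation principle, and show that the volume form may then be replaced by precisely those measures which do not charge polar sets.
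\end{abstract}

\maketitle

\section{Introduction}

The probabilistic construction of K\"ahler--Einstein metrics in \cite{B1} rests on a general large deviation principle (LDP) for Gibbs measures, \cite[Theorem 1.1]{B1}. The Hamiltonians there may be infinite and may couple all the particles at once. They are subject to two assumptions: a one-sided bound on the Laplacian in each variable, and convergence of the zero-temperature free energies to a differentiable functional. The conclusion is qualitative. In this paper we show that the first assumption alone implies a quantitative form of the LDP, and we find the exact order of its error term.

\subsection{A non-asymptotic large deviation principle}

Let $X$ be a compact connected Riemannian manifold of dimension $d$, without boundary, whose volume form $dV$ has mass one. Write $P_{t}=e^{t\Delta}$ for the heat semigroup. For $\Lambda>0$ let $\HH(\Lambda)$ be the class of symmetric integrable functions $H$ on $X^{N}$ such that
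\[
\Delta_{x_{1}}H\leq\Lambda
\]
in the sense of distributions. The smooth functions $P_{t}^{\otimes N}H-N\Lambda t$ belong to $\HH(\Lambda)$ and increase as $t$ decreases to $0$. We always identify $H$ with their limit, which is its usual lower semi-continuous (lsc) representative, with values in $]-\infty,\infty]$.

Let $\M$ be the space of probability measures on $X$. Its weak topology is metrized by
\[
\|\mu-\nu\|:=\sup\Big\{\int u\,d(\mu-\nu):\ u\in C^{\infty}(X),\ |\Delta u|\leq1\Big\},
\]
and Lipschitz constants of functions on $\M$ refer to this metric. We denote by $\delta_{N}=N^{-1}\sum_{i}\delta_{x_{i}}$ the \emph{empirical measure}, by $D_{\mu_{0}}$ the entropy relative to a measure $\mu_{0}$, and by $D$ the entropy relative to $dV$ or $dV^{\otimes N}$. The \emph{mean energy} of $\mu\in\M$ and the \emph{free energy} tilted by a function $\Phi$ on $\M$ are
\[
\EN(\mu):=\frac{1}{N}\int_{X^{N}}H\,d\mu^{\otimes N},\qquad
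\F(\Phi):=-\frac{1}{\beta N}\log\int_{X^{N}}e^{-\beta(H+N\Phi(\delta_{N}))}dV^{\otimes N}.
\]
For $\beta=\infty$ we set $\F(\Phi):=\inf(H/N+\Phi(\delta_{N}))$ and $D/\beta:=0$. By the lemmas of Varadhan and Bryc, an LDP amounts to the convergence of $\F(\Phi)$ for all Lipschitz $\Phi$. Set
\[
r_{N}:=\begin{cases}
N^{-1/2}, & d\leq3,\\
N^{-1/2}\log N, & d=4,\\
(\log N/N)^{2/d}, & d\geq5.
\end{cases}
\]
Our main result is the following.

\begin{thm}\label{thm:main}
There is a constant $C$, depending only on $X$, such that for all $N\geq2$, $H\in\HH(\Lambda)$, $\beta\in]0,\infty]$ and all $L$-Lipschitz functions $\Phi$ on $\M$,
\[
\Big|\F(\Phi)-\inf_{\M}\Big(\EN+\frac{1}{\beta}D+\Phi\Big)\Big|\leq C(\Lambda+L)\,r_{N}.
\]
\end{thm}

The order of the error cannot be improved, even when $\Phi=0$ and $\beta$ is fixed.

\begin{thm}\label{thm:sharp}
For every $X$ there are $c>0$ and continuous Hamiltonians $H^{(N)}\in\HH(1)$ such that, for every $\beta\in]0,\infty]$ and all sufficiently large $N$,
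\[
\inf_{\M}\Big(\EN+\frac{1}{\beta}D\Big)-\F(0)\geq c\,r_{N}.
\]
\end{thm}

At negative temperature the answer depends on the dimension. Set $\beta_{*}:=-\infty$ if $d=1$, $\beta_{*}:=-4\pi/\Lambda$ if $d=2$ and $\beta_{*}:=0$ if $d\geq3$.

\begin{thm}\label{thm:neg}
If $\beta_{*}<\beta<0$, then for all $N\geq2$, $H\in\HH(\Lambda)$ and $L$-Lipschitz $\Phi$,
\[
\Big|\F(\Phi)-\sup_{\{D<\infty\}}\Big(\EN+\frac{1}{\beta}D+\Phi\Big)\Big|\leq CN^{-1/2},
\]
where $C$ depends only on $(X,\beta,\Lambda,L)$. The order $N^{-1/2}$ is optimal. For every other negative $\beta$ there are $H^{(N)}\in\HH(\Lambda)$ on the torus $\R^{d}/\mathbb{Z}^{d}$ for which the left hand side, with $\Phi=0$, does not tend to zero.
\end{thm}

\subsection{The many particle limit}

Let $G$ be a positive Green function of $X$. A Borel set is \emph{polar} if it is contained in $\{G\sigma=\infty\}$ for some $\sigma\in\M$. As in \cite{B1}, we view $H^{(N)}/N$ as a function on $\M$, equal to $\infty$ off the image of $\delta_{N}$. The index $N$ may run through any infinite set.

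\begin{thm}\label{thm:limit}
Let $H^{(N)}\in\HH(\Lambda)$, with $\inf H^{(N)}/N$ bounded. The following are equivalent:
\begin{itemize}
\item[(i)] $H^{(N)}/N$ Gamma converges to a functional $E$ on $\M$;
\item[(ii)] $\EN(\mu)$ converges for every volume form $\mu\in\M$;
\item[(iii)] for some $\beta\in]0,\infty[$ the measures $(\delta_{N})_{*}(e^{-\beta H^{(N)}}dV^{\otimes N})$ satisfy an LDP with speed $N$.
\end{itemize}
These conditions always hold along a subsequence, and they imply:
\begin{itemize}
\item[(a)] $\EN(\mu)\to E(\mu)$ whenever $G\mu$ is continuous.
\item[(b)] If $\mu_{0}\in\M$ does not charge polar sets and $\beta\in]0,\infty[$, then the measures $(\delta_{N})_{*}(e^{-\beta H^{(N)}}\mu_{0}^{\otimes N})$ satisfy an LDP with speed $N$ and rate functional $\beta E+D_{\mu_{0}}$.
\item[(c)] If $\mu_{0}=dV$, the same holds for $\beta_{*}<\beta<0$, with the rate functional equal to $\infty$ where $D=\infty$.
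\end{itemize}
If $\mu_{0}$ charges a polar set, then the conclusion of \textup{(b)} fails for some sequence satisfying \textup{(i)}.
\end{thm}

The assumptions of \cite[Theorem 1.1]{B1} imply (i), by \cite[Section 4.1]{B1}, so the LDP of that theorem is the case $\mu_{0}=dV$ of (b). Part (a) answers the problem on the mean energy posed in \cite[Section 4.3]{B1}.

The results apply in particular to the determinantal Hamiltonians
\[
H^{(N_{k})}=-k^{-1}\log\|\det S^{(k)}\|^{2}
\]
of a polarized manifold, for which $\Lambda$ is independent of the level $k$ and $N_{k}$ is of order $k^{d/2}$ \cite[Section 5]{B1}. The error in Theorem \ref{thm:main} is then $O(k^{-1}\log k)$ on complex surfaces and $O(k^{-1}(\log k)^{2/d})$ in higher dimension.

\subsection{Comparison with previous results}

\subsubsection{Large deviations}
The proof in \cite{B1} uses a submean inequality on $X^{N}/S_{N}$. It also gives the implication (i)$\Rightarrow$(iii) \cite[Theorem 4.1]{B1}. We use instead the Gibbs variational principle, as in Messer--Spohn \cite{MS}. That approach was turned into general LDPs by Berman \cite{B2} and Garc\'ia-Zelada \cite{GZ}, who allow singular reference measures but \emph{assume} that the mean energies converge. This assumption is easy to check for interactions of bounded order. For the Coulomb pair interaction, (b) and (c) are contained in \cite{B2}; see also \cite{BG} for the vortex model. These LDPs come without error terms.

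\subsubsection{Quantitative mean field approximation}
For pair interactions much finer information is available. See \cite{RS} for the correction of relative order $N^{-2/d}$ in the Coulomb gas at low temperature, and \cite{DGR,DJ} for recent estimates at fixed $\beta$. For general Hamiltonians, the theory of nonlinear large deviations \cite{CD,El,Au} bounds the mean field error by the complexity of the gradient, and \cite{LMY} treats smooth convex Hamiltonians. These results need control of differences or derivatives of $H$ which is not available in $\HH(\Lambda)$. We know of no earlier rate for this class.

Several of our tools are classical. The use of averaged conditional laws and of the chain rule for entropy comes from the weak convergence method of Dupuis--Ellis \cite{DE}. Lemma \ref{lem:replace} is a Lindeberg type replacement. The examples in Section \ref{sec:sharp} are modeled on Derrida's random energy model and Kahane's multiplicative chaos. The main new ingredient is Theorem \ref{thm:df}, a finite de Finetti theorem which concerns all $N$ particles, whereas the classical one \cite{DF} concerns small marginals.

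\subsubsection*{Organization}
Section \ref{sec:df} proves the de Finetti inequality. The estimates at positive and negative temperature are deduced in Section \ref{sec:ldp}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}. Section \ref{sec:sharp} proves the optimality of the rates, and Section \ref{sec:out} lists what remains open.

\section{A de Finetti inequality for quasi-superharmonic energies}\label{sec:df}

\subsection{Setup}
Let $p_{t}$ be the heat kernel. Its supremum decreases in $t$, and we fix $A$ such that
\begin{equation}\label{eq:heat}
p_{t/2}\leq At^{-d/2},\qquad0<t\leq1.
\end{equation}
Put $G_{0}:=\int_{0}^{\infty}(p_{t}-1)dt$ and $G:=G_{0}+\mathrm{const}$, with the constant chosen so that $G\geq1$. Thus $\Delta G(z,\cdot)=1-\delta_{z}$. A smooth function $u$ with $\Delta u\leq1$ equals $G\sigma$ up to a constant, where $\sigma=(1-\Delta u)dV\in\M$, and every smooth probability density arises in this way. Hence, for a signed measure $\eta$ of total mass zero,
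\begin{equation}\label{eq:rho}
\rho(\eta):=\sup\Big\{\int u\,d\eta:\ u\in C^{\infty}(X),\ \Delta u\leq1\Big\}=\esssup_{X}G\eta.
\end{equation}
From the definitions and Jensen's inequality,
\begin{equation}\label{eq:basic}
\|\eta\|\leq\rho(\eta),\quad\rho(P_{t}\eta)\leq\rho(\eta),\quad\rho(P_{t}\mu-\mu)\leq t,\quad D(P_{t}\mu)\leq D(\mu).
\end{equation}
Changing one factor at a time gives
\begin{equation}\label{eq:lip}
\EN(\mu)\leq\EN(\nu)+\Lambda\rho(\mu-\nu)
\end{equation}
for smooth $H\in\HH(\Lambda)$, and then for all $H\in\HH(\Lambda)$ by monotone convergence. In this section $C$ depends only on $X$.

\subsection{Statement of the inequality}

\begin{thm}\label{thm:df}
Let $x$ be a random point of $X^{N}$ with an arbitrary law $Q$, where $N\geq2$. There is a random measure $\mu\in\M$, a function of $x$, such that
\[
\E D(\mu)\leq D(Q)/N,\qquad\E\|\mu-\delta_{N}(x)\|\leq Cr_{N},
\]
and such that, for every $H\in\HH(\Lambda)$,
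\[
\E\,\EN(\mu)\leq\E H(x)/N+C\Lambda r_{N}.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:df}}

Let $\nu_{i}$ be the conditional law of $x_{i}$ given $x_{1},\dots,x_{i-1}$, and put $\nu:=N^{-1}\sum_{i}\nu_{i}$. By convexity and the chain rule,
\begin{equation}\label{eq:chain}
\E D(\nu)\leq\frac{1}{N}\sum_{i}\E D(\nu_{i})=\frac{1}{N}D(Q).
\end{equation}
The measure $\mu$ will be a regularization of $\nu$ by the heat flow, run for a random time.

For $s\in]0,1]$ let $\xi_{1},\dots,\xi_{N}$ be independent Bernoulli variables of mean $s$, independent of $x$. Expectation in these variables alone is denoted by $\E_{\xi}$. We write
\[
m:=sN,\qquad n:=\sum_{i}\xi_{i},\qquad\alpha:=\sum_{i}\xi_{i}\delta_{x_{i}}.
\]
The symmetry of $H$ enters through the following identity.

\begin{lem}\label{lem:replace}
Let $H\in\HH(\Lambda)$ be smooth and $x\in X^{N}$. Let $(\kappa_{s})_{s\in[0,1]}$ be a piecewise continuous path in $\M$ and $\mu=\int_{0}^{1}\kappa_{s}ds$. Then
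\[
\int H\,d\mu^{\otimes N}-H(x)=\int_{0}^{1}\E_{\xi}\Big[\int u_{s,\xi}\,d(n\kappa_{s}-\alpha)\Big]\frac{ds}{s},
\]
where $u_{s,\xi}$ is obtained by integrating $N-1$ variables of $H$ against probability measures. In particular $\Delta u_{s,\xi}\leq\Lambda$.
\end{lem}

\begin{proof}
View $H$ as a symmetric multilinear form on measures. Put $\mu_{s}=s^{-1}\int_{0}^{s}\kappa_{r}dr$, $\theta_{i}=(1-s)\delta_{x_{i}}+s\mu_{s}$ and $h(s)=H[\theta_{1},\dots,\theta_{N}]$. The left hand side is $h(1)-h(0)$. The function $h$ is Lipschitz, and for almost every $s$
\[
h'(s)=\sum_{i}H[\kappa_{s}-\delta_{x_{i}},(\theta_{j})_{j\neq i}]=\sum_{\emptyset\neq R}s^{|R|-1}(1-s)^{N-|R|}\sum_{i\in R}\int u_{R}\,d(\kappa_{s}-\delta_{x_{i}}).
\]
Here $R\subset\{1,\dots,N\}$ and $u_{R}(y)=H[\delta_{y},\mu_{s},\dots,\mu_{s},(\delta_{x_{j}})_{j\notin R}]$, with $|R|-1$ copies of $\mu_{s}$. By symmetry the same function $u_{R}$ serves for all $i\in R$. Take $R=\{i:\xi_{i}=1\}$; the empty set contributes zero.
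\end{proof}

We therefore need a one-sided bound on the potential of $n\kappa_{s}-\alpha$. It has to hold however concentrated $\nu$ is.

\begin{lem}\label{lem:exp}
For every bounded measurable function $k\geq0$ on $X$,
\[
\E\exp\Big(\frac{n}{4}\int(1-e^{-k})d\nu-\frac{1}{4}\int k\,d\alpha\Big)\leq1.
\]
\end{lem}

\begin{proof}
Put $b=\int(1-e^{-k})d\nu$ and $\psi=\int(1-e^{-k/2})d\nu$. Given $(x_{j},\xi_{j})_{j<i}$, the expectation of $e^{-\xi_{i}k(x_{i})/2}$ is at most $\exp(-s\int(1-e^{-k/2})d\nu_{i})$. Successive conditioning gives
\[
\E\exp\Big(m\psi-\frac{1}{2}\int k\,d\alpha\Big)\leq1.
\]
With $y=1-e^{-k/2}$ we have $(1-e^{-k})/2=y-y^{2}/2\leq\log(1+y)$. Hence $e^{b/2}\leq1+\psi$, by Jensen's inequality. Since $n$ is binomial and independent of $x$, it follows that $\E_{\xi}e^{nb/2}\leq(1+s\psi)^{N}\leq e^{m\psi}$. Thus $\E\exp(nb/2-m\psi)\leq1$, and the Cauchy--Schwarz inequality concludes the proof.
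\end{proof}

\begin{lem}\label{lem:block}
Let $0<a<b\leq1$ and $\lambda>0$. If a measurable function $w$ satisfies $0\leq w(t)\leq\exp(-\lambda A\int_{t}^{b}r^{-d/2}dr)$ on $[a,b[$, then
\[
\E\Big(\sup_{X}\int_{a}^{b}P_{t}\big(w(t)n\nu-\alpha\big)dt\Big)_{+}\leq\frac{4}{\lambda}\log(1+Aa^{-d/2}).
\]
\end{lem}

\begin{proof}
The function under the supremum is $P_{a/2}f$, where $f=\int_{a}^{b}P_{t-a/2}(w(t)n\nu-\alpha)dt$. Fix $z$ and put $k_{t}=\lambda\int_{t}^{b}p_{r-a/2}(z,\cdot)dr$. Since $r-a/2\geq r/2$, the bound \eqref{eq:heat} gives $w(t)\leq e^{-k_{t}}$ on $X$. Therefore
\[
\lambda\int_{a}^{b}w(t)p_{t-a/2}(z,\cdot)dt\leq\int_{a}^{b}e^{-k_{t}}(-\partial_{t}k_{t})dt=1-e^{-k_{a}}.
\]
Lemma \ref{lem:exp}, applied to $k_{a}$, now gives $\E e^{\lambda f(z)/4}\leq1$. By Jensen's inequality and \eqref{eq:heat},
\[
\E\exp\Big(\frac{\lambda}{4}\sup_{X}P_{a/2}f\Big)\leq Aa^{-d/2}\,\E\int e^{\lambda f/4}dV\leq Aa^{-d/2}.
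\]
One more application of Jensen's inequality proves the lemma.
\end{proof}

Define $r_{m}$ for real $m\geq2$ by the same formula as $r_{N}$, and put $r_{m}=1$ for $m<2$. In every dimension
\begin{equation}\label{eq:int}
\int_{0}^{1}r_{sN}\,ds\leq Cr_{N}.
\end{equation}

\begin{prop}\label{prop:key}
There are probability measures $\pi_{m}$ on $[0,1]$, depending only on $X$ and $m$, and piecewise continuously on $m$, such that $K_{m}:=\int P_{t}\,d\pi_{m}(t)$ satisfies
\[
T_{m}:=\int t\,d\pi_{m}(t)\leq Cr_{m},\qquad\E\rho(nK_{m}\nu-\alpha)\leq Cmr_{m}.
\]
\end{prop}

\begin{proof}
For $m<2$ take $K_{m}=P_{1}$. Since $G\geq0$, we get $\rho(nP_{1}\nu-\alpha)\leq n\sup GP_{1}\nu\leq Cn$, which suffices.

Let $m\geq2$. We specify $\pi_{m}$ by $w(t)=\pi_{m}([0,t])$ for $t<1$, so that $T_{m}=\int_{0}^{1}(1-w)dt$. Using $G(P_{t}\nu-\nu)=t-\int_{0}^{t}P_{r}\nu\,dr$, we obtain in $L^{1}(X)$
\begin{equation}\label{eq:dec}
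G(nK_{m}\nu-\alpha)=nT_{m}+\int_{0}^{1}P_{t}\big(w(t)n\nu-\alpha\big)dt+GP_{1}(n\nu-\alpha).
\end{equation}
For the last term write
\begin{equation}\label{eq:mart}
\alpha-n\nu=(m-n)\nu+\sum_{i}(\xi_{i}\delta_{x_{i}}-s\nu_{i}).
\end{equation}
The summands are martingale differences, so $\E\|P_{1/2}(\alpha-n\nu)\|_{L^{2}}^{2}\leq Cm$. Since $GP_{1/2}$ is bounded from $L^{2}$ to $L^{\infty}$,
\begin{equation}\label{eq:tail}
\E\|GP_{1}(\alpha-n\nu)\|_{L^{\infty}}\leq C\sqrt{m}\leq Cmr_{m}.
\end{equation}
It remains to bound $T_{m}$ and the expected essential supremum $J$ of the middle term in \eqref{eq:dec}.

If $d\leq3$, take $w(t)=\exp(-m^{-1/2}t^{-3/4})$. Then $T_{m}\leq4m^{-1/2}$. Lemma \ref{lem:block} applies on each dyadic interval $[a,2a]$, with $\lambda=(2A)^{-1}m^{-1/2}a^{d/2-7/4}$. Since $1/\lambda\leq C\sqrt{m}\,a^{1/4}$, summing over $a=2^{-j}$ gives $J\leq C\sqrt{m}\sum_{j\geq1}j2^{-j/4}\leq C\sqrt m$.

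If $d\geq4$, take $w(t)=0$ for $t<1/m$ and $w(t)=\exp(-\lambda At^{1-d/2})$ for $t\geq1/m$, where $\lambda\leq1$. The interval $]0,1/m[$ gives a non-positive contribution. Lemma \ref{lem:block} applies on the single interval $[1/m,1]$ and gives $J\leq C\lambda^{-1}\log m$. Moreover,
\[
T_{m}\leq\frac{1}{m}+\int_{0}^{1}\min(1,\lambda At^{1-d/2})dt\leq\frac{1}{m}+\begin{cases}C\lambda\log(e/\lambda),&d=4,\\ C\lambda^{2/(d-2)},&d\geq5.\end{cases}
\]
Choose $\lambda=m^{-1/2}$ if $d=4$ and $\lambda=(\log m/m)^{1-2/d}$ if $d\geq5$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:df}}
Take $\kappa_{s}=K_{sN}\nu$ and $\mu=\int_{0}^{1}\kappa_{s}ds$. By convexity and \eqref{eq:basic} we have $D(\mu)\leq D(\nu)$, so the entropy bound follows from \eqref{eq:chain}.

Next, $\|K_{m}\nu-\nu\|\leq T_{m}$, which gives $\|\mu-\nu\|\leq Cr_{N}$ by \eqref{eq:int}. Together with the case $s=1$ of Proposition \ref{prop:key}, it also gives
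\begin{equation}\label{eq:lln}
\E\|\nu-\delta_{N}(x)\|\leq Cr_{N}.
\end{equation}
This proves the second bound.

Finally, for smooth $H$, Lemma \ref{lem:replace} and Proposition \ref{prop:key} yield
\[
\E\Big(\int H\,d\mu^{\otimes N}-H(x)\Big)\leq\Lambda\int_{0}^{1}CsN\,r_{sN}\,\frac{ds}{s}\leq C\Lambda Nr_{N}.
\]
As $\mu$ does not depend on $H$, the general case follows by monotone convergence. \qed

\section{Proof of the large deviation estimates}\label{sec:ldp}

\subsection{Positive temperature: proof of Theorem \ref{thm:main}}
The Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
\F(\Phi)=\min_{Q\in\mathcal{M}_{1}(X^{N})}\Big\{\int\Big(\frac{H}{N}+\Phi(\delta_{N})\Big)dQ+\frac{D(Q)}{\beta N}\Big\}.
\end{equation}
The minimum is attained at the Gibbs measure, or at a Dirac mass if $\beta=\infty$. Applying Theorem \ref{thm:df} to a minimizer gives
\[
\F(\Phi)\geq\E\Big(\EN(\mu)+\frac{1}{\beta}D(\mu)+\Phi(\mu)\Big)-C(\Lambda+L)r_{N},
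\]
and the expectation is at least the infimum. Conversely, take $Q=\mu^{\otimes N}$ for any $\mu\in\M$. Then $\nu=\mu$, so \eqref{eq:lln} and \eqref{eq:gibbs} give
\[
\F(\Phi)\leq\EN(\mu)+\frac1\beta D(\mu)+\Phi(\mu)+CLr_{N}.
\]
This proves the theorem. \qed

\subsection{Negative temperature: proof of Theorem \ref{thm:neg}}\label{sub:neg}
The optimality of the order $N^{-1/2}$ is proved in Section \ref{sub:low}. For the other assertions we rescale $H$ and $\Phi$ so that $\beta=-1$.

\subsubsection{The estimate}
By monotone convergence we may assume that $H$ is smooth. Formula \eqref{eq:gibbs} now holds with a maximum, and product measures give the lower bound on $\F(\Phi)$ as before. For the upper bound let $x$ have the maximizing law $Q$, which is proportional to $e^{H+N\Phi(\delta_{N})}dV^{\otimes N}$.

The function $G$ is bounded if $d=1$, and $G=-(2\pi)^{-1}\log\dist+O(1)$ if $d=2$. Hence there is $p>1$, with conjugate exponent $q$, such that
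\begin{equation}\label{eq:expint}
\sup_{z}\int e^{p\Lambda G(z,\cdot)}dV<\infty.
\end{equation}
If $\Delta u\leq\Lambda$ and $\int u\,dV=0$, then the Green representation and Jensen's inequality give $\int e^{pu}dV\leq C$ and $\int e^{u}dV\geq1$. Also, $N\Phi(\delta_{N})$ oscillates by at most $CL$ in each variable. Thus the conditional density of $x_{i}$, given all the other particles, is bounded in $L^{p}$ by a constant. By averaging, so are the densities of $\nu_{i}$ and $\nu$.

Since $d\leq2$, we have $\|p_{t}(z,\cdot)\|_{L^{r}}\leq Ct^{-1+1/r}$ for $t\leq1$ and $r\geq1$. Consequently
\begin{equation}\label{eq:Lp}
\|G\sigma-GP_{\tau}\sigma\|_{L^{\infty}}\leq C\tau^{1/q}\|\sigma\|_{L^{p}},\qquad\sigma\in\M,\ \tau\leq1.
\end{equation}
Put $\tau=N^{-q}$ and $H_{\tau}=P_{\tau}^{\otimes N}H$. Regularize one variable at a time, conditioning on the others. Then \eqref{eq:rho} and \eqref{eq:Lp} give $\E H(x)\leq\E H_{\tau}(x)+C$.

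Apply Lemma \ref{lem:replace} to $H_{\tau}$ with $\kappa_{s}=\nu$. The functions $u_{s,\xi}$ have the form $P_{\tau}v$ with $\Delta v\leq\Lambda$, so
\begin{equation}\label{eq:negrep}
\E H_{\tau}(x)\leq N\,\E\EN(P_{\tau}\nu)+\Lambda\int_{0}^{1}\E\rho\big(P_{\tau}(\alpha-n\nu)\big)\frac{ds}{s}.
\end{equation}
We use the Burkholder--Rosenthal inequality \cite[Theorem 2.12]{HH}: for martingale differences $Y_{i}$ and $k\geq2$,
\[
\E\Big|\sum Y_{i}\Big|^{k}\leq C_{k}\E\Big(\sum\E[Y_{i}^{2}\mid\text{past}]\Big)^{k/2}+C_{k}\sum\E|Y_{i}|^{k}.
\]
Take $k=4q$ and $Y_{i}(z)=\xi_{i}p_{t}(z,x_{i})-sP_{t}\nu_{i}(z)$. The $L^{p}$ bound on $\nu_{i}$ shows that the conditional variances sum to at most $Cmt^{-2+1/q}$. Furthermore, $\sum_{i}\int\E|Y_{i}|^{k}dV\leq Cmt^{1-k}$. Since $P_{t}:L^{k}\to L^{\infty}$ has norm at most $Ct^{-1/k}$, the decomposition \eqref{eq:mart} gives
\[
\E\|P_{2t}(\alpha-n\nu)\|_{L^{\infty}}\leq C\big(m^{1/2}t^{-1+1/k}+m^{1/k}t^{-1}\big).
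\]
Here the term $(m-n)\nu$ is covered by $\|P_{2t}\nu\|_{L^{\infty}}\leq Ct^{-1+1/q}$. Integrating in $t$ and using \eqref{eq:tail}, we get
\[
\E\rho\big(P_{\tau}(\alpha-n\nu)\big)\leq C(m^{1/2}+m^{1/k}\log N).
\]
So the last term in \eqref{eq:negrep} is at most $C\sqrt{N}$. With \eqref{eq:chain} and \eqref{eq:lln} we conclude that
\begin{equation}\label{eq:negup}
\F(\Phi)\leq\E\big[(\EN-D+\Phi)(P_{\tau}\nu)\big]+CN^{-1/2},\qquad\|P_{\tau}\nu\|_{L^{p}}\leq C.
\end{equation}
This proves the estimate.

\subsubsection{The remaining negative temperatures}
On the torus put $U(x)=\Lambda G(0,x_{1}+\dots+x_{N})$, which belongs to $\HH(\Lambda)$. Under $\mu^{\otimes N}$ the law of $x_{1}+\dots+x_{N}$ is an average of translates of $\mu$, so its entropy is at most $D(\mu)$.

If $d=2$ and $\Lambda\geq4\pi$, take $H=U$. Then $\F(0)=\infty$. Since $e^{G(0,\cdot)}$ is integrable, $\EN\leq\Lambda(D+C)/N$, so $\sup(\EN-D)$ is finite for large $N$.

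If $d\geq3$, take $H=\min(U,N)$. The set $\{U\geq N\}$ has volume at least $N^{-C}$, so $\F(0)\to1$. On the other hand, $\EN-D<0$ where $D>1$. If $D(\mu)\leq1$, the entropy inequality gives $\mu^{\otimes N}(U>\sqrt{N})\leq C/\log N$. Hence $\sup(\EN-D)\to0$. \qed

\section{Gamma convergence, mean energy and singular reference measures}\label{sec:limit}

We now prove Theorem \ref{thm:limit}. Recall that finite measures $\Gamma_{N}$ on a compact metric space satisfy an LDP with speed $N$ and lsc rate functional $I\not\equiv\infty$ if and only if
\[
-N^{-1}\log\int e^{-N\Phi}d\Gamma_{N}\to\inf(I+\Phi)
\]
for all Lipschitz $\Phi$, and that $I$ is then unique \cite[Chapter 1]{DE}. Similarly, $f_{N}$ Gamma converges to an lsc function $f$ if $\inf(f_{N}+\Phi)\to\inf(f+\Phi)$ for all Lipschitz $\Phi$. To see this, take $\Phi$ to be a large multiple of the distance to a point.

\subsection{The equivalence and part (a)}
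By \eqref{eq:lip} and $G\geq0$ we have $\EN(dV)\leq\inf\EN+C\Lambda$. So $\EN(dV)$ is bounded, by Theorem \ref{thm:main} with $\beta=\infty$. The map $(t,\mu)\mapsto GP_{t}\mu$ from $]0,\infty[\times\M$ to $C^{0}(X)$ is continuous. By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which
\[
\EN(P_{t}\mu)\to e_{t}(\mu)
\]
locally uniformly in $(t,\mu)$. By \eqref{eq:basic} and \eqref{eq:lip}, $e_{t}-\Lambda t$ decreases in $t$. Hence $E:=\lim_{t\to0}e_{t}$ exists and is lsc. Along this subsequence the same inequalities give
\begin{gather}
\mu_{N}\to\mu\ \Longrightarrow\ \liminf\EN(\mu_{N})\geq E(\mu),\label{eq:liminf}\\
|\EN(\mu)-\EN(P_{t}\mu)|\leq\Lambda\|G\mu-P_{t}G\mu\|_{L^{\infty}},\label{eq:unif}\\
E(\mu)\leq E(\mu')+\Lambda\rho(\mu-\mu').\label{eq:Elip}
\end{gather}
By \eqref{eq:unif}, $\EN(\mu)\to E(\mu)$ when $G\mu$ is continuous. In particular $E(P_{t}\mu)=e_{t}(\mu)\to E(\mu)$, so $E$ is determined by its values on volume forms.

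For $\beta\in]0,\infty]$ it follows that
\[
\inf(\EN+D/\beta+\Phi)\to\inf(E+D/\beta+\Phi).
\]
Indeed, the lower bound comes from \eqref{eq:liminf} and compactness, and the upper bound from testing with $P_{t}\mu$. By Theorem \ref{thm:main}, conditions (i), (ii) and (iii) hold along the subsequence, with Gamma limit $E$ and rate functional $\beta E+D$.

If one of the three conditions holds for the whole sequence, it determines $E$ on volume forms. Then $E$ is independent of the subsequence, so all three conditions and (a) hold for the whole sequence.

\subsection{Part (b) and its converse}
Put $f_{N}:=-N^{-1}\log\int e^{-\beta H^{(N)}-N\Phi(\delta_{N})}d\mu_{0}^{\otimes N}$. If $\Psi\leq E$ is continuous, then (i) gives $H^{(N)}/N\geq\Psi(\delta_{N})-o(1)$ uniformly. Applying Sanov's theorem and letting $\Psi$ increase to $E$, we get
\[
\liminf f_{N}\geq\inf(\beta E+D_{\mu_{0}}+\Phi).
\]
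If $G\mu$ is continuous, then the Gibbs variational principle, (a) and the law of large numbers give
\begin{equation}\label{eq:prior}
\limsup f_{N}\leq\beta E(\mu)+D_{\mu_{0}}(\mu)+\Phi(\mu).
\end{equation}
We extend this to every $\mu$ with $D_{\mu_{0}}(\mu)<\infty$, using the argument behind the classical Evans--Vasilesco continuity principle.

Since $\mu$ does not charge polar sets, $G\mu<\infty$ holds $\mu$-almost everywhere. By Egorov's theorem there are increasing compact sets $K_{l}$, with $\mu(K_{1})>0$ and $\epsilon_{l}:=1-\mu(K_{l})\to0$, on each of which $\int(G(\cdot,y)-j)_{+}d\mu(y)\to0$ uniformly as $j\to\infty$. For $z\in X$ let $z'$ be a nearest point of $K_{l}$. For $y\in K_{l}$ we have $\dist(z',y)\leq2\dist(z,y)$, and hence $G(z,y)\leq CG(z',y)$. Thus $\int_{K_{l}}(G(\cdot,y)-j)_{+}d\mu(y)\to0$ uniformly on $X$, and $G(1_{K_{l}}\mu)$ is continuous.

Let $\mu'$ be the normalized restriction of $\mu$ to $K_{1}$, and put $\mu_{l}=1_{K_{l}}\mu+\epsilon_{l}\mu'$. Then $G\mu_{l}$ is continuous and $\mu_{l}\to\mu$. By dominated convergence $D_{\mu_{0}}(\mu_{l})\to D_{\mu_{0}}(\mu)$, and by \eqref{eq:Elip} $E(\mu_{l})\leq E(\mu)+\Lambda\epsilon_{l}\sup G\mu'$. So \eqref{eq:prior} holds for $\mu$, which proves (b).

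Suppose instead that $\mu_{0}(G\sigma=\infty)=\epsilon>0$, and take $H^{(N)}=\Lambda N^{-1}\sum_{i}G\sigma(x_{i})$. Then (ii) holds and $E=0$. The total mass of $e^{-\beta H^{(N)}}\mu_{0}^{\otimes N}$ is at most $(1-\epsilon)^{N}$, whereas $\inf D_{\mu_{0}}=0$. Hence the conclusion of (b) fails.

\subsection{Part (c)}
Normalize $\beta=-1$ as in Section \ref{sub:neg}. By \eqref{eq:Lp} and \eqref{eq:unif}, $\EN\to E$ uniformly on bounded subsets of $L^{p}$. So \eqref{eq:negup} gives
\[
\limsup\F(\Phi)\leq\sup_{\{D<\infty\}}(E-D+\Phi).
\]
The reverse bound for the lower limit follows from Theorem \ref{thm:neg} and \eqref{eq:liminf}.

It remains to show that $D-E$ is lsc. By \eqref{eq:expint} and the entropy inequality, $\Lambda G\mu\leq D(\mu)/p+C$, and hence $E\leq D/p+C$. So it is enough to consider sequences $\mu_{j}\to\mu$ of bounded entropy. By \eqref{eq:Elip} there are points $z_{j}$, which we may assume converge to a point $z$, such that
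\[
(D-E)(\mu_{j})\geq\big[D(\mu_{j})-\Lambda G\mu_{j}(z_{j})\big]+\Lambda G\mu(z_{j})-E(\mu)-1/j.
\]
The bracket is the entropy of $\mu_{j}$ relative to $e^{\Lambda G(z_{j},\cdot)}dV$. By \eqref{eq:expint} these measures converge to $e^{\Lambda G(z,\cdot)}dV$. Since relative entropy is jointly lsc and $G\mu$ is lsc, the lower limit is at least $(D-E)(\mu)$. \qed

\section{Optimality of the rates}\label{sec:sharp}

To prove Theorem \ref{thm:sharp} it suffices, after division by a constant, to find continuous $H\in\HH(C)$ such that
\begin{equation}\label{eq:goal}
\inf_{\M}\EN\geq cr_{N},\qquad\F(0)\leq o(r_{N})\quad\text{for every }\beta\in]0,\infty].
\end{equation}
Throughout, $N$ is large. All error terms are uniform in the points and measures under consideration.

\subsection{The case $d\leq3$}\label{sub:low}
Take a smooth non-constant real function $u$ and put $f=e^{iu}-\int e^{iu}dV$. Then $f$ has mean zero and $|f|\geq c$. Let $Z=\sum_{j}f(x_{j})$ and $H=(1+|Z|^{2})^{1/2}$, so that $|\Delta_{x_{1}}H|\leq C$.

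Under any $\mu^{\otimes N}$ we have $\E|Z|^{2}\geq c(N+N^{2}|\int fd\mu|^{2})$ and $\E|Z|^{4}\leq C(\E|Z|^{2})^{2}$. H\"older's inequality gives $\E|Z|\geq c\sqrt{N}$. Under $dV^{\otimes N}$ the event $|Z|\leq\epsilon\sqrt{N}$ has probability bounded away from zero, for each $\epsilon>0$, by the central limit theorem. This proves \eqref{eq:goal}. A small multiple of $-H$ shows that the order in Theorem \ref{thm:neg} is optimal.

\subsection{Two reductions for $d\geq4$}
Put $g_{z}^{\tau}=P_{\tau}G_{0}(z,\cdot)$. The kernel $g_{z}^{\tau}(y)$ is symmetric, has mean zero in each variable and satisfies $\Delta g_{z}^{\tau}=1-p_{\tau}(z,\cdot)$. The standard Gaussian bounds on the heat kernel give
\begin{equation}\label{eq:g}
|g_{z}^{\tau}|\leq C(\dist(z,\cdot)+\sqrt{\tau})^{2-d},\qquad|\nabla g_{z}^{\tau}|\leq C(\dist(z,\cdot)+\sqrt{\tau})^{1-d}.
\end{equation}
With $\tau_{0}=N^{-2/d}=o(r_{N})$, define the penalty
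\[
B(x):=\int\Big(N^{2-4/d}+\Big|\sum_{i}g_{z}^{\tau_{0}}(x_{i})\Big|^{2}\Big)^{1/2}dV(z).
\]
By \eqref{eq:g}, $\Delta_{x_{1}}B\leq2+CN^{2/d-1}\tau_{0}^{1-d/2}\leq C$, and moving one particle changes $B$ by at most $C$. By Jensen's inequality,
\begin{equation}\label{eq:pen}
\frac{1}{N}\int B\,d\mu^{\otimes N}\geq\|G_{0}P_{\tau_{0}}\mu\|_{L^{1}}\geq\|P_{\tau_{0}}\mu-dV\|\geq\|\mu-dV\|-\tau_{0}.
\end{equation}

\begin{lem}\label{lem:red}
Property \eqref{eq:goal} can be achieved if there are constants $c,\kappa,C>0$, continuous functions $H_{0}\in\HH(C)$ with $H_{0}\geq-CNr_{N}$, and laws $Q$ on $X^{N}$ such that
\begin{itemize}
\item[(A)] $\int H_{0}\,d\mu^{\otimes N}\geq cNr_{N}$ whenever $\|\mu-dV\|\leq\kappa r_{N}$;
\item[(B)] $D(Q)$, $\int B\,dQ$ and $\int H_{0}\,dQ$ are all at most $o(Nr_{N})$.
\end{itemize}
\end{lem}

\begin{proof}
Take $H=B+\kappa H_{0}/(2C)$. The first part of \eqref{eq:goal} follows from (A) if $\|\mu-dV\|\leq\kappa r_{N}$, and from \eqref{eq:pen} otherwise. The second follows from (B) and \eqref{eq:gibbs}.
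\end{proof}

We will build $H_{0}$ from $\log W$, where $W=\int e^{S_{z}(x)}d\omega(z)$ for a probability measure $\omega$ on $X$ and a continuous field $S$ satisfying
\begin{equation}\label{eq:center}
\int S_{z}(x)\,d\omega(z)=o(\log N)\quad\text{uniformly in }x\in X^{N}.
\end{equation}
By Jensen's inequality, $\log W\geq-o(\log N)$ everywhere.

\begin{lem}\label{lem:dich}
Fix $\eta\in]0,1[$, let $x$ be random and put $Y=\{z:\E S_{z}\geq-\eta\log N\}$. Then $\E\log W\geq\log N$ or $\omega(Y)\geq\eta/4$.
\end{lem}

\begin{proof}
Suppose that $p:=\omega(Y)<\eta/4$. By \eqref{eq:center}, $\int_{Y}\E S_{z}\,d\omega\geq(\eta/2)\log N$, so $p>0$. Jensen's inequality on $Y$ and $\log p\geq-1/p$ give
\[
\E\log W\geq p^{-1}\big((\eta/2)\log N-1\big)\geq\log N.\qedhere
\]
\end{proof}

\subsection{The case $d=4$}
Let $\tau=N^{-1/20}$, $g_{z}=g_{z}^{\tau}$ and $\lambda=(\theta/N)^{1/2}$, with $\theta>0$ a small constant. Put
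\[
S_{z}=\lambda\sum_{i}g_{z}(x_{i}),\qquad\omega=dV,\qquad H_{0}=\lambda^{-1}\log W\geq0.
\]
Then $\Delta_{x_{1}}H_{0}\leq\sup(\Delta g_{z}+\lambda|\nabla g_{z}|^{2})\leq1+C\lambda\tau^{-3}\leq2$. The covariance
\[
V(z,w):=\int g_{z}g_{w}dV=\int_{0}^{\infty}t\,(p_{t+2\tau}(z,w)-1)dt
\]
satisfies $V(z,z)\geq c\log N$ and $V(z,w)\leq C+C|\log\dist(z,w)|$. Fix $\theta$ so small that $\iint e^{\theta V}\leq C$. Then fix $\eta$ with $\theta V(z,z)/2\geq3\eta\log N$.

\subsubsection*{Proof of (A)}
Let $\|\mu-dV\|\leq r_{N}$ and let $x$ have law $\mu^{\otimes N}$. The Laplacians of $g_{z}$ and $g_{z}g_{w}$ are $O(\tau^{-3})$, so the covariance of $g_{z}$ and $g_{w}$ under $\mu$ is $V(z,w)+o(1)$. Since $N\lambda^{3}\sup|g_{z}|^{3}\to0$, Taylor expansion gives
\[
\log\E e^{S_{z}}=\E S_{z}+\frac{\theta}{2}V(z,z)+o(1),\qquad\frac{\E e^{S_{z}+S_{w}}}{\E e^{S_{z}}\E e^{S_{w}}}=e^{\theta V(z,w)+o(1)}.
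\]
By Lemma \ref{lem:dich} we may assume that $\omega(Y)\geq\eta/4$. The variable $U=\int_{Y}(e^{S_{z}}/\E e^{S_{z}})dV$ then has $\E U\geq\eta/4$ and $\E U^{2}\leq C$. By the Paley--Zygmund inequality, $U\geq\eta/8$ with probability at least $c$. On this event $\log W\geq\eta\log N$. Hence $\E H_{0}\geq c\sqrt{N}\log N$.

\subsubsection*{Proof of (B)}
Partition $X$ into the Voronoi cells of a maximal $N^{-1/10}$-separated set. There are $M\leq CN^{2/5}$ cells, with volumes $v_{j}\geq1/N$. Choose integers $n_{j}$ with sum $N$ and $|n_{j}-Nv_{j}|\leq1$. Let $Q$ be $dV^{\otimes N}$ conditioned on cell $j$ containing $n_{j}$ particles, for all $j$. The usual lower bound on multinomial probabilities gives
\[
D(Q)\leq M\log(N+1)+\sum_{j}\frac{(n_{j}-Nv_{j})^{2}}{Nv_{j}}=o(Nr_{N}).
\]
Up to relabeling, under $Q$ the particles are independent and uniform in their cells. We have $|\E S_{z}|\leq C\lambda M\tau^{-1}\to0$, and $g_{z}$ oscillates by at most $C\tau^{-3/2}N^{-1/10}=CN^{-1/40}$ on a cell. Hoeffding's lemma gives $\E e^{S_{z}}\leq1+o(1)$, so $\E\log W\leq o(1)$.

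Finally, the mean of $\sum_{i}g_{z}^{\tau_{0}}(x_{i})$ has norm at most $CM$ in $L^{1}(dV(z))$, and its variance is at most $2N\int(g_{z}^{\tau_{0}})^{2}dV\leq CN\log N$. Thus $\E B\leq C\sqrt{N\log N}=o(Nr_{N})$.

\subsection{The case $d\geq5$}
Here $W$ will be dominated by high peaks of a truncated Coulomb potential. Every product measure near $dV^{\otimes N}$ produces such peaks, but they are so few that they can be removed at a negligible cost in entropy.

Recall that $G=(c_{d}+o(1))\dist^{2-d}$ near the diagonal. For a small constant $a>0$ put
\[
\varphi_{z}=\min(1,\ell^{d-2}G(z,\cdot)),\qquad h_{z}=\log(1+a\varphi_{z}),\qquad\lambda=a\ell^{d-2},
\]
where $\ell$ is defined by
\[
Na^{2}\ell^{d}\int_{\R^{d}}\min(1,c_{d}|y|^{2-d})^{2}dy=\theta\log N,\qquad\theta:=0.9.
\]
Then $\ell^{2}$ is of order $r_{N}$, and $\lambda^{-1}\log N$ is of order $Nr_{N}$. Let $\bar{h}=\iint h_{z}(y)\,dV(y)dV(z)$. Rescaling by $\ell$ around $z$ and using dominated convergence gives
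\begin{equation}\label{eq:mom}
\begin{gathered}
Na^{2}\int\varphi_{z}^{2}dV=(\theta+o(1))\log N,\\
\int\varphi_{z}^{7/4}dV\leq C\ell^{d},\qquad\int h_{z}dV=\bar{h}+o(\ell^{d}).
\end{gathered}
\end{equation}
The second estimate uses $7(d-2)/4>d$. For the third, rescale $\lambda G-h_{z}$, which lies between $0$ and $C\min(\ell^{d-2}G,(\ell^{d-2}G)^{2})$, and note that $\int G(z,\cdot)dV$ is constant.

Let $\omega$ be the empirical measure of $M=\lceil N\log N\rceil$ points of $X$, called \emph{sites}, chosen so that for all $y\in X$
\begin{equation}\label{eq:sites}
\int h_{z}(y)d\omega(z)=\bar{h}+o(\ell^{d}),\qquad\int\varphi_{z}(y)^{7/4}d\omega(z)\leq C\ell^{d}.
\end{equation}
Independent uniform points have these properties with high probability. Indeed, the integrands are bounded, have variance $O(\ell^{d})$ and are $C/\ell$-Lipschitz in $y$. Bernstein's inequality on a net of polynomial size therefore bounds all deviations by $C\sqrt{\log N}/N=o(\ell^{d})$. By \eqref{eq:sites}, a ball of radius $R\ell$, with $R\geq1$, has $\omega$-measure at most $CR^{2d}\ell^{d}$.

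Define
\[
S_{z}=\sum_{i}(h_{z}(x_{i})-\bar{h}),\qquad H_{0}=\lambda^{-1}(\log W-0.449\log N).
\]
Then \eqref{eq:center} holds, so $H_{0}\geq-CNr_{N}$. Taking a minimum preserves upper bounds on the Laplacian, so $\Delta e^{h_{z}}\leq\lambda\leq\lambda e^{h_{z}}$. Hence $\Delta_{x_{1}}W\leq\lambda W$ and $H_{0}\in\HH(1)$. Fix $a$ and $\eta$ so small that, with $t:=0.95$ and $\theta':=e^{a}\theta$,
\begin{equation}\label{eq:num}
\theta'(t-t^{2}/2)<0.449<(1-a)(\theta-\eta)/2-\eta.
\end{equation}
This is possible because $\theta(t-t^{2}/2)=0.448875$. From now on $R=(\log N)^{2}$.

\subsubsection*{Proof of (A)}
Let $\|\mu-dV\|\leq\kappa r_{N}$ and let $x$ have law $\mu^{\otimes N}$. Call a site $z$ \emph{good} if
\[
\int\varphi_{z}^{7/4}d\mu\leq K\ell^{d},\qquad\Big|Na^{2}\int\varphi_{z}^{2}d\mu-\theta\log N\Big|\leq\eta\log N.
\]
We claim that the other sites have $\omega$-measure at most $\eta/8$, if $K$ is large and $\kappa$ is small. For the first condition this follows from \eqref{eq:sites} and Markov's inequality, which fixes $K$. For the second, given $\epsilon>0$, choose $\psi\in C_{c}^{\infty}([0,\infty[)$, constant near $0$ and independent of $N$, such that $\psi_{z}=\psi(\dist(z,\cdot)/\ell)$ satisfies $|\varphi_{z}^{2}-\psi_{z}|\leq\epsilon\varphi_{z}^{7/4}$ for large $N$. For any choice of signs, the Laplacian of $\int\pm\psi_{z}\,d\omega(z)$ is bounded in absolute value by $C_{\epsilon}\ell^{d-2}$. Thus
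\[
\int\Big|\int\psi_{z}\,d(\mu-dV)\Big|\,d\omega(z)\leq C_{\epsilon}\kappa\ell^{d}.
\]
Taking first $\epsilon$ and then $\kappa$ small, the claim follows from \eqref{eq:mom} and Markov's inequality.

By Lemma \ref{lem:dich} we may assume that the set $Y'$ of good sites in $Y$ has $\omega(Y')\geq\eta/8$. For $z\in Y'$ we have $N(\int\varphi_{z}d\mu)^{2}\leq N(K\ell^{d})^{8/7}\to0$. Since $a\varphi_{z}-h_{z}\geq(1-a)a^{2}\varphi_{z}^{2}/2$, it follows that
\[
\log\E e^{S_{z}}=N\log\Big(1+a\int\varphi_{z}d\mu\Big)-N\bar{h}\geq\Big(\frac{(1-a)(\theta-\eta)}{2}-\eta\Big)\log N-o(1).
\]
For $z,w\in Y'$,
\[
\frac{\E e^{S_{z}+S_{w}}}{\E e^{S_{z}}\E e^{S_{w}}}\leq\exp\Big(Na^{2}\int\varphi_{z}\varphi_{w}d\mu\Big)\leq N^{\theta+\eta}.
\]
If $\dist(z,w)>R\ell$, then $\min(\varphi_{z},\varphi_{w})\leq CR^{-3}$. In that case $\varphi_{z}\varphi_{w}\leq CR^{-3/4}(\varphi_{z}^{7/4}+\varphi_{w}^{7/4})$, and the ratio is at most $1+o(1)$. The remaining pairs have $\omega\otimes\omega$-measure at most $N^{-1+o(1)}$, and $\theta+\eta<1$. So the average of $e^{S_{z}}/\E e^{S_{z}}$ over $Y'$ has mean $1$ and variance $o(1)$. Since $\log W\geq-o(\log N)$ everywhere, \eqref{eq:num} gives $\E\log W\geq(0.449+c)\log N$. This is (A).

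\subsubsection*{Proof of (B)}
Let $x$ have law $dV^{\otimes N}$. By \eqref{eq:mom} and $0\leq h_{z}\leq a\varphi_{z}\leq a$, we have $\E e^{tS_{z}}\leq N^{\theta't^{2}/2+o(1)}$. Call a site \emph{high} if $S_{z}>t\theta'\log N$. Then
\begin{equation}\label{eq:high}
\mathbb{P}(z\text{ high})\leq N^{-\theta't^{2}/2+o(1)},\qquad\E[e^{S_{z}};\,z\text{ not high}]\leq N^{\theta'(t-t^{2}/2)+o(1)}.
\end{equation}
The first bound also holds conditionally on any one particle, since moving it changes $S_{z}$ by at most $a$.

Let $I$ be the set of indices of the particles within distance $R\ell$ of a high site. Since $\theta't^{2}/2>0.406$,
\[
\E|I|\leq CMN(R\ell)^{d}N^{-\theta't^{2}/2+o(1)}\leq N^{0.594}.
\]
So $|I|\leq k:=N^{0.595}$ with probability $1-o(1)$. Let $x'$ be an independent copy of $x$. For a set $J$ of indices, let $x^{J}$ be obtained from $x$ by replacing $x_{i}$ with $x_{i}'$ for $i\in J$.

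We estimate $W(x^{I})$ on the event $|I|\leq k$. Averaging over $x'$, the new particles contribute to $e^{S_{z}}$ a factor at most $(1+C\lambda)^{k}=1+o(1)$, because $\lambda\leq N^{-3/5+o(1)}$. At a site which is not high we use \eqref{eq:high} and $h_{z}\geq0$. At a high site all the retained particles lie in $F_{z}=\{\dist(z,\cdot)>R\ell\}$, and
\[
\E\exp\Big(\sum_{i}(1_{F_{z}}h_{z})(x_{i})-N\bar{h}\Big)\leq\exp\Big(N\int h_{z}dV-N\bar{h}+N\int_{F_{z}}\varphi_{z}^{2}dV\Big)\leq N^{o(1)}.
\]
Altogether $\E[W(x^{I});\,|I|\leq k]\leq N^{\theta'(t-t^{2}/2)+o(1)}$. On the same event $B(x^{I})\leq B(x)+Ck$, and $\E B(x)\leq CN^{1-2/d}$ by \eqref{eq:g}.

Let $\Omega=\{H_{0}\leq0,\ B\leq C'N^{1-2/d}\}\subset X^{N}$, with $C'$ large. By \eqref{eq:num} and Markov's inequality,
\[
\frac{1}{2}\leq\mathbb{P}(x^{I}\in\Omega,\ |I|\leq k)\leq\sum_{|J|\leq k}\mathbb{P}(x^{J}\in\Omega)\leq(N+1)^{k}\,dV^{\otimes N}(\Omega).
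\]
Take $Q$ to be $dV^{\otimes N}$ conditioned on $\Omega$. Then $D(Q)\leq k\log(N+1)+1$, which is $o(Nr_{N})$ since $Nr_{N}\geq N^{3/5}$. This proves (B), and with it Theorem \ref{thm:sharp}. \qed

\section{Outlook}\label{sec:out}

Theorem \ref{thm:sharp} concerns the whole class $\HH(\Lambda)$. It does not determine the best rate for the smaller class of Hamiltonians on a complex manifold for which $-H$ is uniformly quasi-plurisubharmonic. Nor do the examples of Section \ref{sub:neg} in dimension $d\geq3$ restrict the negative temperatures available for that class. Finally, Theorem \ref{thm:limit}(b) is qualitative, and it would be interesting to find the optimal error term in terms of the dimension of $\mu_{0}$.

\end{document}
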